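\documentclass[jmp]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\End}{\mathrm{End}}

\begin{document}

\title{Is Every Quantum Markov Network (QMN) a Commuting Gibbs State After Coarse-Graining?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum Markov networks (QMN) are the quantum counterparts of Markov random fields. Gibbs states of commuting local Hamiltonians are QMN, and on graphs without triangles they are the only QMN of full rank. Brown and Poulin found exceptions on other graphs, but their exceptions become commuting once cells are grouped into blocks. Whether grouping always has this effect has been open since 2012. We show that it does not. We construct a translation-invariant spin Hamiltonian on the five-dimensional cubic lattice whose Gibbs state is a QMN at every temperature and on every torus of side $L\ge4$. This Hamiltonian is not a sum of commuting terms supported in cubes of side $L/2$. The proof identifies full-rank QMN with one-parameter groups of quantum cellular automata, and obtains the required group from a flat band with no orthonormal basis of localized states. The tools are the representation theory of local algebras and the theory of Hermitian forms over Laurent polynomial rings.
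\end{abstract}

\maketitle

\section{Introduction}

Hammersley and Clifford proved in 1971 that two properties of a strictly positive probability distribution on a graph are equivalent~\cite{HC}. The first is the Markov property: two regions are independent once the values on a separating region are given. The second is that the logarithm of the distribution is a sum of terms, each depending on one clique. The theorem is the basis for the use of graphical models in statistics and statistical mechanics.

The Gibbs state of a local quantum Hamiltonian is in general only approximately Markov, and much recent work measures the quality of this approximation~\cite{CR,Yang,KYL}. Here we are concerned with the states for which the Markov property is exact.

\subsection{Quantum Markov networks and coarse-graining}

Hayden, Jozsa, Petz and Winter determined the Markov states of three quantum systems~\cite{HJPW}. Leifer and Poulin studied quantum Markov networks (QMN) on general graphs, and showed that the logarithm of a full-rank QMN is a sum of clique terms~\cite{LP}. In the other direction, clique terms that \emph{commute} always produce a QMN. A quantum Hammersley--Clifford theorem would say that every full-rank QMN arises from commuting terms. Poulin and Hastings proved this for trees~\cite{PH}, and Brown and Poulin proved it for all graphs without triangles~\cite{BP}.

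Brown and Poulin also showed that the statement fails on a lattice with triangles. The failure in their example is confined to short distances, and disappears when neighboring cells are grouped together. They left open whether a QMN can remain non-commuting at every length scale. In one dimension it cannot, because grouping produces a graph without triangles. To our knowledge, no example surviving coarse-graining has been found in any dimension.

\subsection{Flat bands}

A related question concerns a single particle. Suppose that the projection onto an energy band has strictly finite range. Does the band have an orthonormal basis of states with bounded support? Such a band has no Chern number~\cite{CMST}, and Read showed more generally that compact support excludes the strong topological invariants above one dimension~\cite{Read}. Sathe, Harper and Roy constructed the orthonormal basis in one dimension~\cite{SHR}. We find that, after adding decoupled orbitals, the basis exists in every dimension up to four. In dimension five there is an obstruction of order two.

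\subsection{Markov networks as quantum cellular automata}

Shakeel and Love decided when a quantum cellular automaton (QCA) is a lattice gas by a local algebraic test~\cite{SL}. They evolve the algebra of a cell and intersect the result with the algebras of the neighboring cells. The structure theory of these intersections then splits the cell Hilbert space into tensor factors.

We apply the same procedure to a whole group of automata $e^{itH}$ at once. The tensor factors that it produces are the ones required by the Markov property. It follows that $e^{-H}$ is Markov exactly when all the $e^{itH}$ are QCA with one fixed neighborhood. This is a lattice form of the modular criteria of Takesaki~\cite{Tak} and Petz~\cite{Petz}. It turns the question of Brown and Poulin into a search for an automaton, and a gas of fermions in flat bands supplies one.

Our main result, Theorem~\ref{main}, is a translation-invariant, full-rank QMN of finite-dimensional spins in five dimensions. On the torus of side $L$, its logarithm is not a sum of commuting terms, even if each term may occupy a cube of side $L/2$. The question therefore has a negative answer. We do not decide whether such a state exists in dimension two, three or four.

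Several ingredients are borrowed. Passing between a projection and an automaton in one more dimension is the boundary construction of QCA theory~\cite{GNVW,FH,Haah}. The Witt groups of Laurent polynomial rings were computed by Novikov and Ranicki~\cite{Nov,Ran73}, and Haah used their analogues over finite fields to classify Clifford QCA~\cite{Haah2}. The power of two behind our obstruction is the one in Lusztig's signature theorem~\cite{Lus}. The passage from fermions to spins is Kitaev's~\cite{Kit}.

Section~\ref{markov} proves the criterion for a QMN. Section~\ref{proj} treats the one-particle problem. In Section~\ref{gas} we couple the particle to a gauge field, build the spin system and prove the main theorem. Section~\ref{ex} contains examples, and Section~\ref{concl} lists what remains open. The appendix states the results on Hermitian forms that we use.

\section{Markov networks and causal evolution}\label{markov}

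Consider a finite graph whose vertices, called \emph{cells}, each carry a finite-dimensional Hilbert space $W$. For a set $X$ of cells let $\mathcal{H}_X=\bigotimes_{x\in X}W$, and let $\A_X$ be the algebra of operators local upon $X$. The \emph{neighborhood} $\mathcal{N}_x$ consists of $x$ and the cells adjacent to it. For disjoint sets $A,B,C$, we say that $B$ \emph{shields} $A$ from $C$ if every path from $A$ to $C$ meets $B$.

\begin{defn}
A density operator $\rho$ is a \emph{QMN} if its von Neumann entropies satisfy
\[
I(A:C|B):=S(AB)+S(BC)-S(B)-S(ABC)=0
\]
whenever $B$ shields $A$ from $C$. A unitary $U$ is \emph{causal} if $U\A_xU^*\subset\A_{\mathcal{N}_x}$ for every cell $x$.
\end{defn}

\begin{thm}\label{criterion}
Let $H$ be Hermitian and let $\beta\ne0$ be real. The state $\rho=e^{-\beta H}/\mathrm{tr}\,e^{-\beta H}$ is a QMN if and only if $e^{itH}$ is causal for every real $t$.
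\end{thm}

\begin{proof}
Assume that every $e^{itH}$ is causal, and let $B$ shield $A$ from $C$. Enlarge $A$ to the union of those components of the complement of $B$ that meet it, and enlarge $C$ to the union of the other components. By strong subadditivity this cannot decrease $I(A:C|B)$. So we may assume that $A,B,C$ partition the cells.

Let $\mathcal{R}$ be the algebra generated by all the algebras $e^{itH}\A_Ae^{-itH}$. Causality gives $\A_A\subset\mathcal{R}\subset\A_{A\cup B}$. Since $\A_A$ is a full matrix algebra,
\[
\mathcal{R}=\A_A\otimes\mathcal{D},\qquad \mathcal{D}=\mathcal{R}\cap\A_B .
\]
The algebra $\mathcal{D}$ is self-adjoint and contains the identity. Hence there is an orthogonal decomposition
\[
\mathcal{H}_B=\bigoplus_jV_j\otimes V_j',\qquad \mathcal{D}=\bigoplus_j\End(V_j)\otimes1 .
\]
Conjugation by $e^{itH}$ maps $\mathcal{R}$ onto itself. It permutes the minimal central projections of $\mathcal{R}$, and by continuity it fixes them. So $H$ is block diagonal in $j$.

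On block $j$, the commutator with $H$ is a derivation of $\End(\mathcal{H}_A\otimes V_j)$. It is therefore the commutator with a Hermitian element $H_j$ of that algebra. The difference $H-H_j$ commutes with the algebra, so it acts only on $V_j'\otimes\mathcal{H}_C$. Thus
\begin{equation}\label{split}
\rho=\bigoplus_jp_j\,\rho_{AV_j}\otimes\rho_{V_j'C},
\end{equation}
and for such a state the four entropies cancel.

Conversely, let $\rho$ be a QMN. Take $A=\{x\}$ and $B=\mathcal{N}_x\setminus\{x\}$, and let $C$ be the remaining cells. By~\cite{HJPW}, the equality $I(A:C|B)=0$ implies a decomposition~\eqref{split}. Taking logarithms gives $H=H_1+H_2$, where $H_1\in\A_{A\cup B}$ and $H_2\in\A_{B\cup C}$ commute. Then $e^{itH}\A_xe^{-itH}=e^{itH_1}\A_xe^{-itH_1}\subset\A_{\mathcal{N}_x}$.
\end{proof}

From now on the graph is $\Z^n$ or a torus $(\Z/L)^n$, and two cells are adjacent when their $\ell^\infty$ distance is one. A \emph{cube of side $\ell$} is a product of $n$ arcs of $\ell$ cells each.

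\begin{defn}
A full-rank state $\rho$ is \emph{commuting at scale $\ell$} if $\log\rho$ is a sum of pairwise commuting Hermitian operators, each local upon a cube of side at most $\ell$.
\end{defn}

Suppose that grouping the cells into blocks of diameter $b$ turns $\rho$ into the Gibbs state of commuting clique terms. Then $\rho$ is commuting at a scale proportional to $b$. To rule out every coarse-graining, it is enough to rule out every scale that is small compared with $L$.

\section{Local projections}\label{proj}

Let $R_n=\C[z_1^{\pm1},\dots,z_n^{\pm1}]$, with the involution that conjugates scalars and inverts each $z_i$. A matrix over $R_n$ can be read as a function on the torus $\T^n$. It can also be read as a translation-invariant operator of finite range on $\ell^2(\Z^n)\otimes\C^m$. We call the basis vectors of $\C^m$ \emph{orbitals}. Treating each cube of side $L$ as a single site turns a matrix $P$ into a larger matrix $P^{(L)}$ over $R_n$, which we call its \emph{blocking}.

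\begin{defn}
A \emph{local projection} is a matrix $P=P^*=P^2$ over $R_n$. It is \emph{stably atomic} if, for some $N\ge0$, there is a matrix $S$ over $R_n$ with $S^*S=1$ and $SS^*=P\oplus1_N$.
\end{defn}

The translates of the columns of $S$ are finitely supported, and they form an orthonormal basis of the range of $P\oplus1_N$.

\begin{thm}\label{bands}
\begin{enumerate}[label=(\roman*)]
\item If $n\le4$, every local projection over $R_n$ is stably atomic.
\item There is a local projection over $R_5$ none of whose blockings is stably atomic.
\end{enumerate}
\end{thm}

Part (ii) provides the obstruction. Part (i) is needed as well, because it allows a projection to be repaired along a defect of dimension at most three. We derive this consequence first.

Write $\Z^5=\Z^j\times\Z^{5-j}$, and consider matrices of finite range on $\Z^5$ that commute with the translations in $\Z^j$. For two such matrices, write $T\equiv T'$ if they differ only within a bounded distance of $\Z^j\times\{0\}$.

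\begin{cor}\label{repair}
Let $j\le3$, and suppose that $T\equiv T^*\equiv T^2$. After adding finitely many orbitals per site, on which $T$ is zero, there is a $\Z^j$-invariant projection $T'$ of finite range with $T'\equiv T$.
\end{cor}

\begin{proof}
Regard $T$ as a matrix over $R_j$, indexed by the orbitals at the points of $\Z^{5-j}$. Each row and column has finitely many nonzero entries, and $\equiv$ means equality in all but finitely many entries. Adjoin a variable $z$ and put
\[
V=zT+1-T .
\]
This is a matrix over $R_{j+1}$ with $V^*V\equiv VV^*\equiv1$. Choose a diagonal matrix $\chi\equiv1$ of zeros and ones such that $V^*V\chi=\chi$. Then $V\chi$ is a partial isometry, and $Q=1-V\chi V^*$ is a projection with finitely many nonzero entries. At $z=1$ we have $Q=1-\chi$, so these two projections have the same rank.

Since $j+1\le4$, Theorem~\ref{bands}(i) applies to $Q$. After adding $N$ indices, there is a finite matrix $S$ with
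\[
S^*S=(1-\chi)\oplus1_N,\qquad SS^*=Q\oplus1_N .
\]
Hence $\tilde V=(V\chi\oplus0)+S$ is unitary, and $\tilde V\equiv V$.

Choose $b\ge1$ such that $z^b\tilde V=\sum_{a=0}^{2b}U_az^a$, and form the block Toeplitz matrix $\mathcal{T}=(U_{a-a'})_{a,a'\ge0}$. Unitarity of $\tilde V$ gives $\mathcal{T}^*\mathcal{T}=1$. It also shows that the rows and columns of the projection $T''=1-\mathcal{T}\mathcal{T}^*$ vanish for $a\ge2b$. So $T''$ is a matrix over $R_j$ on $2b$ copies of the orbitals.

We have $U_b\equiv1-T$ and $U_{b+1}\equiv T$, while $U_a\equiv0$ for all other $a$. Therefore
\[
T''\equiv\mathrm{diag}(1,\dots,1,T,0,\dots,0),
\]
with $b$ ones. All but finitely many basis vectors of the first $b$ copies are fixed by $T''$. Subtracting the projection onto those vectors gives $T'$.
\end{proof}

\subsection{Negative frames}

A \emph{form} is a finitely generated projective $R_n$-module with a nonsingular Hermitian pairing. A form $M$ defines a vector bundle on $\T^n$, which splits into a positive part $E_+(M)$ and a negative part $E_-(M)$. Let $J_{p,q}$ be the form on $R_n^{p+q}$ with matrix $J=\mathrm{diag}(1_p,-1_q)$. We write $M\sim M'$ if $M\oplus J_{a,0}\cong M'\oplus J_{b,0}$ for some $a,b$. The image of a local projection $P$ is a positive definite form, and $P$ is stably atomic exactly when $\mathrm{im}\,P\sim0$.

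\begin{defn}
A \emph{frame} in $J_{p,q}$ is a $(p+q)\times q$ matrix $v$ over $R_n$ with $v^*Jv=-1$.
\end{defn}

We write $v=(X;Y)$, where $Y$ consists of the last $q$ rows. The condition then reads $Y^*Y=1+X^*X$. So $Y$ is invertible at every point of $\T^n$ and has a class $[Y]\in K^1(\T^n)$. The orthogonal complement $v^\perp$ of the columns of $v$ is a positive definite form. The next two lemmas compare $v^\perp$ with $[Y]$.

\begin{lemma}\label{cancel}
If $[Y]=0$, then $v^\perp\sim0$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $w,w'$ be frames in the same space with $w^*Jw'=-c\,1$, where $c>0$ is a number. Put $e=w+w'$, so that $e^*Je=-2(1+c)\,1$. The reflection
\[
\xi\mapsto\xi+(1+c)^{-1}e\,e^*J\xi
\]
is an isometry defined over $R_n$, and it takes $w$ to $-w'$. Hence $w^\perp\cong w'^\perp$.

\emph{Step 2.} Call a pair $(X_1,Y_1)$ \emph{admissible} if $Y_1$ is $q\times q$ and $Y_1^*Y_1=2+X_1^*X_1$. Such a pair defines the frame $(1,X_1;Y_1)$. Let $(X_1,Y_1)$ and $(X_2,Y_2)$ be admissible, with $\|Y_1-Y_2\|<1$ on $\T^n$. We claim that the complements of their frames are related by $\sim$.

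For a $q\times q$ matrix function $Z$, put
\[
a_i=Y_i^*Z-1,\qquad \Delta=Z^*Z-a_1^*a_1-a_2^*a_2 .
\]
If $Z=(Y_1^*)^{-1}$, then $a_1=0$ and $a_2=(Y_2-Y_1)^*Z$, so $\Delta>0$ on $\T^n$. By uniform approximation there is a $Z$ over $R_n$ with $\Delta>0$. For a large number $c$, Lemma~\ref{sos} gives $c^2\Delta-1=X_3^*X_3$. The matrices
\[
w_1=(1,X_1,0,0,0;Y_1),\quad w_2=(0,0,1,X_2,0;Y_2),\quad w=(ca_1,0,ca_2,0,X_3;cZ)
\]
are frames, and $w_1^*Jw=w_2^*Jw=-c\,1$. Step 1 gives $w_1^\perp\cong w^\perp\cong w_2^\perp$, which proves the claim.

\emph{Step 3.} Adding the same negative summands to the space and to $v$ leaves $v^\perp$ unchanged. So we may assume that $Y$ is homotopic to $1$ through continuous maps $\T^n\to GL_q(\C)$. The pair $(\sqrt2X,\sqrt2Y)$ is admissible, and its frame has pairing $-\sqrt2\,1$ with $(0,X;Y)$. By Step 1 its complement is $\sim v^\perp$.

Join $\sqrt2Y$ to $\sqrt2\,1$ by scaling up by a large factor, following the homotopy, and scaling down. Every interior point $Y_s$ of this path satisfies $Y_s^*Y_s>2$. Subdivide the path finely, and approximate the interior division points by matrices over $R_n$. By Lemma~\ref{sos} each of these belongs to an admissible pair. Step 2 now shows that $v^\perp\sim(1;\sqrt2\,1)^\perp$. The last form is constant and positive definite, so it is $J_{q,0}$.
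\end{proof}

Now let $n=5$, and let $Y:\T^5\to GL_q(\C)$ be continuous. Fix the first four variables, and compress multiplication by $Y$ to the nonnegative powers of $z_5$. This gives a family of Fredholm Toeplitz operators over $\T^4$. Its index $\mathrm{ind}\,Y\in K^0(\T^4)$ depends only on the homotopy class of $Y$~\cite{Ati}. Put
\[
\nu(Y)=\int_{\T^4}\mathrm{ch}_2(\mathrm{ind}\,Y).
\]

\begin{lemma}\label{parity}
If $v=(X;Y)$ is a frame over $R_5$ and $v^\perp\sim0$, then $\nu(Y)$ is even.
\end{lemma}

\begin{proof}
After adding positive summands, $v^\perp$ has an orthonormal basis. Together with $v$, this basis forms a square matrix $g$ with $g^*Jg=J=gJg^*$ and with lower right block $Y$. Multiplying $g$ by a power of $z_5$ changes $\mathrm{ind}\,Y$ by a trivial bundle. So we may assume that $g$ is a polynomial in $z_5$.

Let $\mathcal{T}$ be the block Toeplitz matrix of $g$, with entries in $R_4$. Then $\mathcal{T}^*J\mathcal{T}=J$. The matrix $Q=1-\mathcal{T}J\mathcal{T}^*J$ is idempotent and is self-adjoint for the pairing $J$. Its rows and columns beyond the degree of $g$ vanish, because $gJg^*=J$. Hence $M=\mathrm{im}\,Q$ is a form over $R_4$.

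Fix a point of $\T^4$, and write $\ell^2(\mathbb{N})\otimes\C^{p+q}=\ell_+\oplus\ell_-$ according to the sign of $J$. This space is also the $J$-orthogonal sum of the two closed subspaces
\[
F_\pm=E_\pm(M)\oplus\mathcal{T}\ell_\pm .
\]
The pairing is positive definite on $F_+$ and negative definite on $F_-$.

Let $\pi$ be the coordinate projection onto $\ell_-$. For $\xi\in F_-$ we have $\|\pi\xi\|^2\ge\|\xi\|^2/2$, so $\pi$ is injective on $F_-$ and has closed image. A vector of $\ell_-$ orthogonal to this image is $J$-orthogonal to $F_-$. It therefore lies in $F_+\cap\ell_-=0$. So $\pi:F_-\to\ell_-$ is an isomorphism.

The restriction of $\pi\mathcal{T}$ to $\ell_-$ is the Toeplitz operator of $Y$. We have shown that it is injective, and that $\pi$ identifies $E_-(M)$ with its cokernel. Thus $\mathrm{ind}\,Y=-[E_-(M)]$, and Proposition~\ref{witt}(iii) completes the proof.
\end{proof}

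\subsection{Dimensions four and five}

\begin{proof}[Proof of Theorem~\ref{bands}]
(i) Let $\Gamma_n\subset K^1(\T^n)$ be the subgroup generated by the classes $[E_-(B)][z_c]$, where $B$ is a form and $1\le c\le n$. We first show, for any $n$, that
\begin{equation}\label{gamma}
[Y]\in\Gamma_n\quad\Longrightarrow\quad v^\perp\sim0 .
\end{equation}

If $B$ has rank $m$, then $B\oplus(-B)\cong J_{m,m}$. The isometry $z_c^{\pm1}\oplus1$ thus gives a matrix $g$ with $g^*Jg=J$. The last $m$ columns of $g$ form a frame $(X';Y')$ whose complement is $J_{m,0}$.

To compute $[Y']$, note that the $J$-orthogonal compression of $g$ to any maximal negative subbundle is an automorphism of that subbundle. These subbundles are the graphs of strict contractions, so any two are homotopic. The class of the compression is therefore independent of the subbundle. The constant subbundle gives $[Y']$, and the subbundle $E_-(B)\oplus E_-(-B)$ gives $\pm[E_-(B)][z_c]$.

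By taking direct sums, we see that every element of $\Gamma_n$ is the class of a frame whose complement is $\sim0$. If $[Y]\in\Gamma_n$, add to $v$ such a frame of class $-[Y]$ and apply Lemma~\ref{cancel}. This proves~\eqref{gamma}.

The ring $K^*(\T^n)$ is the exterior algebra on $[z_1],\dots,[z_n]$. For $n\le4$, its odd part is generated by the monomials of degree one and three. Those of degree one lie in $\Gamma_n$, as we see by taking $B=J_{0,1}$. Those of degree three lie in $\Gamma_n$ by Proposition~\ref{witt}(i). So $\Gamma_n=K^1(\T^n)$.

Now let $M=\mathrm{im}\,P$ have rank $m$. Proposition~\ref{witt}(ii) gives an isometry $M\oplus J_{q,q}\cong J_{m+q,q}$. The image of the summand $J_{0,q}$ is a frame $v$ with $v^\perp\sim M$. By~\eqref{gamma}, $M\sim0$.

(ii) Let $E$ be the external tensor product of two line bundles of degree one on $\T^2$. Then $\int_{\T^4}\mathrm{ch}_2(E)=1$. Represent $E$ by a continuous $q\times q$ projection $\Pi$ on $\T^4$, and put
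\[
Y_0=z_5\Pi+1-\Pi .
\]
The function $Y_0$ is unitary, and $\mathrm{ind}\,Y_0=-[E]$. Choose $Y$ over $R_5$ with $\|Y-3Y_0\|<1$. Then $Y$ is homotopic to $Y_0$, and $Y^*Y>1$. By Lemma~\ref{sos} there is a frame $v=(X;Y)$. Define
\[
A=J+2Jvv^*J .
\]
Its inverse is $J+2vv^*$, which is again a matrix over $R_5$. The form $A$ agrees with $J$ on $v^\perp$ and reverses the sign on the span of $v$. So $A\cong v^\perp\oplus J_{q,0}$, and $A$ is positive definite. Use Lemma~\ref{sos} again to write $A=F^*F$, and put
\begin{equation}\label{exotic}
P=FA^{-1}F^* .
\end{equation}
This is a local projection, and $F$ is an isometry from $A$ onto $\mathrm{im}\,P$. Thus $\mathrm{im}\,P\sim v^\perp$.

Blocking preserves all these identities. If $P^{(L)}$ were stably atomic, Lemma~\ref{parity} would show that $\nu(Y^{(L)})$ is even. But blocking does not change the compression of an operator to the half-space $x_5\ge0$. It only regroups the fibers along the covering $\kappa:\T^4\to\T^4$, $z_i\mapsto z_i^L$. Hence $\mathrm{ind}\,Y^{(L)}=-[\kappa_*E]$. Pushing forward a connection shows that $\int\mathrm{ch}_2(\kappa_*E)=\int\mathrm{ch}_2(E)$. So $\nu(Y^{(L)})=-1$, a contradiction.
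\end{proof}

\section{A lattice gas that is Markov but not commuting}\label{gas}

Fermions with one-particle Hamiltonian~\eqref{exotic} move only a bounded distance, however long they evolve. To obtain a system of spins we couple them to a $\Z_2$ gauge field. A state of full rank gives weight to every configuration of that field. We therefore need an exact projection for every configuration, including those with dense flux.

\subsection{The projection in a gauge field}

A \emph{gauge field} on $\Z^5$ assigns a sign $u_{xy}=u_{yx}$ to each pair of adjacent cells. A function $\gamma:\Z^5\to\{\pm1\}$ transforms it to $u^\gamma_{xy}=\gamma_xu_{xy}\gamma_y$.

\begin{prop}\label{covariant}
For some $N$ there are projections $P(u)$ on $\ell^2(\Z^5)\otimes\C^N$, one for each gauge field $u$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The block $P(u)_{xy}$ vanishes unless $y\in\mathcal{N}_x$. It is determined by the restriction of $u$ to $\mathcal{N}_x$, through a translation-invariant rule.
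\item $P(u^\gamma)_{xy}=\gamma_xP(u)_{xy}\gamma_y$.
\item No blocking of $P(1)$ is stably atomic.
\end{enumerate}
\end{prop}

\begin{proof}
Let $P$ be as in Theorem~\ref{bands}(ii). We call the points of its lattice \emph{sites}, and the cells will be large cubes of sites. Whenever orbitals are added, all matrices already defined are extended by zero.

\emph{Step 1: models near a corner.} For $I\subset\{1,\dots,5\}$, the hyperplanes $\xi_i=-1/2$ with $i\in I$ divide the sites into $2^{|I|}$ orthants. An \emph{$I$-field} $u$ assigns a sign to each unordered pair of distinct orthants. For $i\in I$ and $s=\pm$, let $u^{i,s}$ be the $(I\setminus i)$-field obtained by keeping the orthants on side $s$ of the $i$th hyperplane.

We construct an integer $r$ and projections $P_I(u)$ of range at most $r$ such that:
\begin{enumerate}[label=(\alph*)]
\item $P_I(u)$ is invariant under translations in the directions outside $I$, and $P_I(1)=P$;
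\item $P_I(u^\gamma)=\gamma P_I(u)\gamma$ for every choice $\gamma$ of a sign on each orthant;
\item if $i\in I$ and $s\xi_i\ge r$, then $P_I(u)$ and $P_{I\setminus i}(u^{i,s})$ have the same rows at the site $\xi$.
\end{enumerate}
The construction is by induction on $|I|$, starting from $P_\emptyset=P$. Choose one $I$-field in each gauge class, and choose $1$ in the trivial class. Put $P_I(1)=P$.

Any other chosen field $u$ has $|I|\ge2$. For such a field, define a matrix $T$ row by row. If $s\xi_i\ge r$ for some $i\in I$ and some sign $s$, use the rows of $P_{I\setminus i}(u^{i,s})$ at $\xi$. Otherwise use zero. If two indices $i,i'$ qualify, then by (c) both prescriptions give the rows of the same model for $I\setminus\{i,i'\}$. So $T$ is well defined.

If $|\xi_i|\ge2r$ for some $i\in I$, then all rows within distance $r$ of $\xi$ come from a single projection. Hence $T\equiv T^*\equiv T^2$, with a defect of dimension $5-|I|\le3$. Let $P_I(u)$ be the projection supplied by Corollary~\ref{repair}.

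Extend the definition to all $I$-fields by (b). This is consistent, because $u^\gamma=u$ only when $\gamma$ is constant. Now increase $r$ so that it bounds the new ranges and exceeds the widths of the repaired regions. Then (c) holds for the chosen fields. It follows for the others from (b) for $I\setminus i$. Only finitely many models are constructed, so $r$ and the number of orbitals remain finite.

\emph{Step 2: patching.} Let cell $x$ be the cube of sites $8rx+[0,8r)^5$. The $32$ cells around a corner $p\in8r\Z^5$ are mutually adjacent. A gauge field $u$ therefore restricts to a field $u_p$ of the kind above, with $I=\{1,\dots,5\}$. For a site $\xi$ within distance $7r$ of $p$, take the rows of $P(u)$ at $\xi$ from the translate by $p$ of $P_I(u_p)$.

Suppose that two corners $p,p'$ qualify. In each direction in which they differ, $\xi$ lies between them, at distance at least $r$ from both. By (a) and repeated use of (c), both prescriptions give the rows of one and the same model. This is the model of the cells that meet both corners. So $P(u)$ is well defined.

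Every site is within $4r$ of a corner of its own cell. All rows within distance $r$ of the site then come from the model at that corner. This proves that $P(u)$ is a projection and that (i) holds. Property (ii) follows from (b). Finally $P(1)=(P\oplus0)^{(8r)}$ by (a), which gives (iii).
\end{proof}

Applied to periodic gauge fields, the proposition also defines projections $P(u)$ on the torus $(\Z/K)^5$. We take $K\ge8$.

\subsection{The cell Hilbert space and the Hamiltonian}

Following~\cite{Kit}, give each cell $x$ of this torus $N$ fermion modes $c_{x,a}$. Give it also one Majorana operator $b_{xy}$ for each of its $242$ neighbors $y$. Let $\mathcal{F}_x$ be the Fock space of the cell, let $G_x$ be its parity operator, and let $\mathcal{F}$ be the total Fock space.

The cell Hilbert space $W$ is the subspace $G_x=1$ of $\mathcal{F}_x$. The subspace of $\mathcal{F}$ on which every $G_x$ equals $1$ is then the ordinary tensor product $\mathcal{H}=\bigotimes_xW$. Call an operator on $\mathcal{F}$ \emph{invariant} if it commutes with every $G_x$. The invariant operators built from the modes in a set $X$ restrict to $\mathcal{H}$, and their restrictions are exactly $\A_X$.

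Orient the edges in a translation-invariant way. For an edge from $x$ to $y$, put $u_{xy}=u_{yx}=ib_{xy}b_{yx}$. These operators have eigenvalues $\pm1$, and they commute with each other and with all the $c_{x,a}$. Conjugation by $G_x$ reverses the signs of the $c_{x,a}$ and of the $u_{xy}$ at $x$.

Let $\Phi(u)$ count the triples of mutually adjacent cells with $u_{xy}u_{yw}u_{wx}=-1$. Writing $\alpha$ for a mode $(x,a)$, define
\begin{equation}\label{ham}
\hat H=\mathsf{n}+\sqrt2\,\mathsf{n}_P+\sqrt3\,\Phi,\qquad
\mathsf{n}=\sum_\alpha c_\alpha^*c_\alpha,\qquad
\mathsf{n}_P=\sum_{\alpha,\alpha'}c_\alpha^*P(u)_{\alpha\alpha'}c_{\alpha'} .
\end{equation}
By Proposition~\ref{covariant}, each term is invariant and is supported in a cube of side three. Let $H$ be the restriction of $\hat H$ to $\mathcal{H}$.

The operators $\mathsf{n}$, $\mathsf{n}_P$ and $\Phi$ commute and have integer spectra. The numbers $1,\sqrt2,\sqrt3$ are rationally independent. Consequently, on $\mathcal{H}$, each of the three operators is a function of $H$.

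\begin{lemma}\label{causal}
For all real $t$, the algebra $e^{itH}\A_xe^{-itH}$ is local upon the cells within distance two of $x$.
\end{lemma}

\begin{proof}
Since $\hat H$ is invariant, it suffices to evolve the generators $c_\alpha^*$ and $b_{xy}$ of cell $x$. The one-particle evolution is
\[
U_t(u)=e^{it}\big(1+(e^{i\sqrt2t}-1)P(u)\big).
\]
The operator $c_\alpha^*$ evolves to $\sum_{\alpha'}c_{\alpha'}^*U_t(u)_{\alpha'\alpha}$, which is supported in $\mathcal{N}_x$.

Conjugation by $b_{xy}$ replaces $u$ by the field $u'$ in which the edge $xy$ is reversed. Therefore
\[
e^{it\hat H}b_{xy}e^{-it\hat H}=b_{xy}\,e^{i\sqrt3t(\Phi(u')-\Phi(u))}\,\Lambda\big(U_t(u')U_t(u)^*\big),
\]
where $\Lambda$ denotes second quantization on the modes $c_\alpha$. The difference $\Phi(u')-\Phi(u)$ depends only on edges in $\mathcal{N}_x$. The nonzero rows and columns of $P(u')-P(u)$ also lie in $\mathcal{N}_x$. Hence the unitary
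\[
U_t(u')U_t(u)^*=1+\big(U_t(u')-U_t(u)\big)U_t(u)^*
\]
is the identity outside distance two of $x$, and it depends only on edges within that distance. Its second quantization is supported in the same region.
\end{proof}

\subsection{The one-particle matrix of a local operator}

Call a cube \emph{small} if its side is at most $K/2$. We wish to restrict local operators to the states with one fermion and a trivial gauge field. Because of the constraint $\prod_xG_x=1$, such states may be absent from $\mathcal{H}$. The next lemma avoids this difficulty by dropping the constraint at one distant cell.

\begin{lemma}\label{onep}
There is a linear map $\tau$ from the span of the algebras $\A_X$, with $X$ a small cube, to the matrices indexed by the modes $\alpha$. It has the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\tau(h^*)=\tau(h)^*$. If $h\in\A_X$, the nonzero rows and columns of $\tau(h)$ lie in $X$.
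\item $\tau(1)=0$ and $\tau(H)=1+\sqrt2P(1)$.
\item If $h,h'$ are local upon small cubes, and commute with each other and with $H$, then $\tau(h)$ and $\tau(h')$ commute.
\end{enumerate}
\end{lemma}

\begin{proof}
For a cell $o$, let $\mathcal{H}_o=\mathcal{F}_o\otimes\bigotimes_{x\ne o}W$ be the subspace of $\mathcal{F}$ on which $G_x=1$ for all $x\ne o$. Operators on $\mathcal{H}$ that are local away from $o$ act on $\mathcal{H}_o$ as well, and they satisfy the same relations there.

Let $\Omega\in\mathcal{F}$ be a unit vector with $u=1$ and $\mathsf{n}=0$. For a set $D$ of cells put $G_D=\prod_{x\in D}G_x$. This operator reverses $u$ on the edges that leave $D$. Define
\[
\Theta_o=2^{-(K^5-1)/2}\sum_{D\not\ni o}G_D,\qquad
\Omega_o=\Theta_o\Omega,\qquad \psi_{o,\alpha}=\Theta_oc_\alpha^*\Omega .
\]
The group of the $G_D$ with $o\notin D$ acts freely and transitively on the fields that are gauge equivalent to $1$. So the $\psi_{o,\alpha}$ form an orthonormal basis of the subspace $\mathcal{E}_o\subset\mathcal{H}_o$ on which $\mathsf{n}=1$ and $u$ is gauge equivalent to $1$.

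For $h\in\A_X$ and $o\notin X$, put
\[
\tau(h)_{\alpha\alpha'}=\langle\psi_{o,\alpha},h\,\psi_{o,\alpha'}\rangle-\delta_{\alpha\alpha'}\langle\Omega_o,h\,\Omega_o\rangle .
\]
To evaluate this, represent $h$ by an invariant operator $\hat h$ supported in $X$. Then $\Theta_o^*\hat h\Theta_o=\sum_{D\not\ni o}\hat hG_D$. If an edge with both ends outside $X$ leaves $D$, the term $\hat hG_D$ has no matrix elements between states with $u=1$. The complement of $X$ is connected and contains $o$, so only the sets $D\subset X$ contribute. With $\tilde h=\hat h\sum_{D\subset X}G_D$, we obtain
\[
\tau(h)_{\alpha\alpha'}=\langle\Omega,c_\alpha\tilde h\,c_{\alpha'}^*\Omega\rangle-\delta_{\alpha\alpha'}\langle\Omega,\tilde h\,\Omega\rangle .
\]
This expression does not depend on $o$. Since $\tilde h$ is even and supported in $X$, the expression vanishes when $\alpha$ or $\alpha'$ lies outside $X$. This proves (i).

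Given two small cubes, some cell $o$ has distance at least two from both, because $2(K/2+2)^5<K^5$. Using this cell, we see that the maps defined for the two cubes agree on the intersection of their algebras. Fix a basis of $\End(W)$ containing the identity. The product operators formed from it are linearly independent, and they include a basis of each $\A_X$. So the maps extend to one linear map on the span.

Each term of~\eqref{ham} commutes with $\Theta_o$, and it acts on $\Omega$ and on $c_\alpha^*\Omega$ with $u$ set equal to $1$. Summing over the terms gives (ii).

For (iii), choose $o$ at distance at least two from both cubes. The operator $h\in\A_X$ commutes with $\mathsf{n}$ and $\Phi$ on $\mathcal{H}$, because these are functions of $H$. The two commutators involve only cells within distance one of $X$, so they vanish on $\mathcal{H}_o$ too.

In each of the five directions, choose a straight closed loop that avoids $X$. The product of $u$ along each loop commutes with $h$. A field is gauge equivalent to $1$ exactly when $\Phi=0$ and these five products equal $1$. Hence $h$ preserves $\mathcal{E}_o$, and it acts there as $\tau(h)$ plus a scalar. The same holds for $h'$, and (iii) follows.
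\end{proof}

\subsection{Markov networks and commuting Hamiltonians}

We can now state the main theorem.

\begin{thm}\label{main}
There are a finite-dimensional cell Hilbert space and a Hermitian operator on a cube of side two in $\Z^5$ with the following property. Let $L\ge4$, let $H$ be the sum of the translates of this operator over $(\Z/L)^5$, and let $\beta\ne0$ be real. Then the full-rank state $\rho=e^{-\beta H}/\mathrm{tr}\,e^{-\beta H}$
\begin{enumerate}[label=(\roman*)]
\item is a QMN, and
\item is not commuting at scale $L/2$.
\end{enumerate}
\end{thm}

\begin{remark}
The commuting terms excluded in (ii) are arbitrary. They need not be translation invariant or quadratic in the fermions. Their number and their norms are unrestricted, and they may depend on $L$ and $\beta$. In particular, $\rho$ is not a product of commuting positive operators local upon cubes of side at most $L/2$.
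\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
Take the Hamiltonian~\eqref{ham} with $K=2L$, and group its cells into cubes of side two. These groups are the cells of the theorem. Each term of $H$ lies in a cube of side two of the new cells. By Lemma~\ref{causal}, every $e^{itH}$ is causal for the new cells. Theorem~\ref{criterion} gives (i).

Suppose that (ii) fails, and return to the original cells. Up to a scalar, $H=\sum_ih_i$, where the $h_i$ are commuting Hermitian operators local upon small cubes $X_i$. Each $h_i$ commutes with $H$. By Lemma~\ref{onep}, the matrices $\tau(h_i)$ are Hermitian, commute, and satisfy
\[
\sum_i\tau(h_i)=1+\sqrt2P(1).
\]
Choose an orthonormal basis of joint eigenvectors $\varphi$. Each $\varphi$ is an eigenvector of $P(1)$. The sum above is invertible, so some $\tau(h_i)$ has a nonzero eigenvalue on $\varphi$. Therefore $\varphi$ is supported in the small cube $X_i$.

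Lift this cube to $\Z^5$, and let $\tilde\varphi$ be the corresponding lift of $\varphi$. A cube of side at most $K/2$ meets at most one $K\Z^5$-translate of another such cube. Hence the $K\Z^5$-translates of the vectors $\tilde\varphi$ are orthonormal. The projection onto their span has diagonal entries $\sum_\varphi|\varphi(\alpha)|^2=1$, so it is the identity.

The operator $P(1)$ has range one, and a cube of side at most $K/2+2$ embeds in the torus. So each $\tilde\varphi$ is an eigenvector of $P(1)$ on $\Z^5$. Those with eigenvalue one are the columns of a matrix $S$ over $R_5$ with $S^*S=1$ and $SS^*=P(1)^{(K)}$. This contradicts Proposition~\ref{covariant}(iii).
\end{proof}

\section{Examples}\label{ex}

The first two examples show the limits of the one-particle obstruction. The third carries the main theorem to other lattices.

\subsection{Flat bands in at most four dimensions}

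Let $h$ be a Hermitian matrix over $R_n$, with $n\le4$, whose eigenvalues $\lambda_i$ are constant on $\T^n$. Its spectral projections are polynomials in $h$, so they are local. Apply Theorem~\ref{bands}(i) to each of them. After adding finitely many decoupled orbitals per site at each energy $\lambda_i$, we obtain an orthonormal eigenbasis $\{\varphi\}$ with supports of bounded diameter.

The second-quantized Hamiltonian is then $\sum_\varphi\lambda_\varphi c_\varphi^*c_\varphi$, a sum of commuting local terms. So five is the lowest dimension in which a translation-invariant flat band remains non-commuting after such additions.

\subsection{Two copies of the band}

Let $P$ be the projection~\eqref{exotic}. The image of $P\oplus P$ is $\sim(v\oplus v)^\perp$, and the frame $v\oplus v$ has class $2[E][z_5]$. In the notation of the appendix, the negative bundles of $J_{0,1}$, of the forms $B_{ab}$, and of $B_{12}\otimes B_{34}$ generate a subgroup of $K^0(\T^4)$ containing $1$, every $\omega_{ab}$, and $2\omega_{12}\omega_{34}$. That subgroup contains $2[E]$.

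By~\eqref{gamma}, the projection $P\oplus P$ is stably atomic. The obstruction carried by $P$ therefore has order two.

\subsection{Lattices of higher dimension}

Let $n>5$, and put the Hamiltonian of Theorem~\ref{main} on one five-dimensional layer of $(\Z/L)^n$. On every other cell put the term $\sqrt5\,(1-|0\rangle\langle0|)$. The evolution is still causal, so the Gibbs state is a QMN.

In a commuting decomposition, every term would commute with the total Hamiltonian. By rational independence, every term would then preserve the subspace in which all cells off the layer are in the state $|0\rangle$. Restricting to this subspace would give a commuting decomposition on the layer. Hence every dimension $n\ge5$ has full-rank QMN, with fixed cell dimension, that are not commuting at scale $L/2$.

\section{Conclusions}\label{concl}

Coarse-graining does not restore the Hammersley--Clifford theorem for quantum states. The Markov property says that the Hamiltonian splits into two commuting parts across each separating region. Theorem~\ref{main} shows that these splittings need not combine into one commuting family at any scale up to half the size of the system. This happens for a translation-invariant system at arbitrarily high temperature.

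Our construction is an existence proof, and we have not estimated the cell dimension. The question remains open in dimensions two, three and four. Theorem~\ref{bands}(i) suggests that an example there would need a many-particle obstruction. By Theorem~\ref{criterion}, the objects to be classified are the one-parameter groups of QCA with a fixed neighborhood.

\appendix
\section{Background on Hermitian forms over Laurent polynomial rings}

We begin with a factorization theorem of Dritschel~\cite{Dri}, and include its standard short proof.

\begin{lemma}\label{sos}
If a Hermitian matrix $B$ over $R_n$ is positive definite at every point of $\T^n$, then $B=X^*X$ for some rectangular matrix $X$ over $R_n$.
\end{lemma}

\begin{proof}
Write $B=\sum_\mu B_\mu z^\mu$. For a large integer $D$, put $B'_\mu=B_\mu/\prod_i(1-|\mu_i|/D)$ for the exponents that occur in $B$, and put $B'_\mu=0$ otherwise. Then $\sum_\mu B'_\mu z^\mu$ is still positive definite. So the block Toeplitz matrix $\mathbf{B}=(B'_{\mu'-\mu})$, with $\mu,\mu'\in[0,D)^n$, is positive semidefinite. Let $e$ be the block column with entries $z^\mu1$. Then $e^*\mathbf{B}e=D^nB$, and we take $X=D^{-n/2}\mathbf{B}^{1/2}e$.
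\end{proof}

Finitely generated projective $R_n$-modules are free~\cite{Swan}. Since $2$ is invertible, the hyperbolic forms over $R_n$ are the forms $J_{q,q}$, and $M\oplus(-M)$ is hyperbolic for every form $M$. Two forms have the same \emph{Witt class} if they become isometric after hyperbolic forms are added.

We use the following standard facts~\cite{Ran80}. For a commutative ring $R$ with involution in which $2$ is invertible, the $4$-periodic groups $\mathrm{L}_k(R)$ form a graded ring, commutative up to sign. Its part of degree zero is the Witt group, with the tensor product as multiplication. For $\C$ with complex conjugation, the odd groups vanish and $\mathrm{L}_{2k}(\C)=\Z\,\theta^k$. Here $\theta$ is the class of the skew-Hermitian form $(i)$.

\begin{thm}[Novikov, Ranicki~\cite{Nov,Ran73}; see also~\cite{Ran80,MR}]\label{ranicki}
Let $R$ be a ring with involution in which $2$ is invertible, and extend the involution by $z^*=z^{-1}$. Assume that finitely generated projective modules over $R$ and over $R[z^{\pm1}]$ are free. Then inclusion and the product with the symmetric signature $\sigma$ of the circle give an isomorphism
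\[
\mathrm{L}_k(R)\oplus\mathrm{L}_{k-1}(R)\longrightarrow\mathrm{L}_k(R[z^{\pm1}]).
\]
\end{thm}

\begin{prop}\label{witt}
\begin{enumerate}[label=(\roman*)]
\item There is a form $B$ of rank two over $R_2$ such that $E_-(B)$ is a line bundle of degree $\pm1$.
\item If $M$ is a positive definite form of rank $m$ over $R_n$, then $M\oplus J_{q,q}\cong J_{m+q,q}$ for some $q$.
\item For every form $M$ over $R_4$, the integer $\int_{\T^4}\mathrm{ch}_2(E_-(M))$ is even.
\end{enumerate}
\end{prop}

\begin{proof}
(i) With $z_j=e^{ik_j}$, put
\[
B=\begin{pmatrix}\sin k_1&f\\ \bar f&\sin k_2\end{pmatrix},\qquad f=\tfrac12(1+z_1+z_2-z_1z_2).
\]
One computes $|f|^2=1+\sin k_1\sin k_2$. So $\det B=-1$, and $B$ is a form. Up to sign, the degree of $E_-(B)$ is the degree of the map $\T^2\to S^2$ obtained by normalizing
\[
\big(\mathrm{Re}f,\ \mathrm{Im}f,\ \tfrac12(\sin k_1-\sin k_2)\big).
\]
The north pole has the single preimage $(\pi/2,-\pi/2)$. At that point $\partial_1f=-(1+i)/2$ and $\partial_2f=(1-i)/2$, which are linearly independent over $\mathbb{R}$. So the degree is $\pm1$. We write $B_{ab}$ for this form in the variables $z_a,z_b$.

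(ii) Let $\sigma_a$ be the class of the circle in the variable $z_a$, and put $\eta_{ab}=\theta\sigma_a\sigma_b\in\mathrm{L}_0(R_n)$. Apply Theorem~\ref{ranicki} $n$ times. It shows that the Witt group of $R_n$ is free abelian, with basis
\[
\eta_I=\eta_{i_1i_2}\eta_{i_3i_4}\cdots\eta_{i_{2k-1}i_{2k}},\qquad I=\{i_1<\dots<i_{2k}\},\quad k\ge0 .
\]
There is a ring homomorphism from the Witt group to $K^0(\T^n)$, given by
\begin{equation}\label{sig}
\mathrm{sig}(M)=[E_+(M)]-[E_-(M)]=\mathrm{rank}\,M-2[E_-(M)].
\end{equation}
The second equality holds because $M$ is free.

We have $K^0(\T^2)=\Z\oplus\Z\omega$, where $1+\omega$ is the class of a line bundle of degree one. Write $\omega_{ab}$ for this class in the variables $z_a,z_b$, and define $\omega_I$ in the same way as $\eta_I$. By~\eqref{sig}, $\mathrm{sig}(\eta_{ab})=s+2\mu\,\omega_{ab}$ for some integers $s$ and $\mu$. Replacing each $\eta_{ab}$ by $\eta_{ab}-s$ is a unitriangular change of the basis $\{\eta_I\}$. So we may assume that $s=0$.

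The class of $B$ is an integer combination of $1$ and $\eta_{12}$, and $\mathrm{sig}(B)=\pm2\omega$ by (i). Hence $\mu=\pm1$, and
\begin{equation}\label{power}
\mathrm{sig}(\eta_I)=\pm2^{|I|/2}\,\omega_I .
\end{equation}
The classes $\omega_I$ are a basis of $K^0(\T^n)$, so $\mathrm{sig}$ is injective. A positive definite form $M$ of rank $m$ has $\mathrm{sig}(M)=m$. It therefore has the Witt class of $J_{m,0}$, and comparing ranks gives (ii).

(iii) On $\T^4$, the integral of $\mathrm{ch}_2(\omega_I)$ is one if $|I|=4$ and zero otherwise. By~\eqref{power}, the integral of $\mathrm{ch}_2(\mathrm{sig}(M))$ is divisible by four. By~\eqref{sig}, it equals $-2\int\mathrm{ch}_2(E_-(M))$.
\end{proof}

\end{document}
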